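\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\heading}[1]{\medskip\par\noindent{\bf #1}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\calC}{{\cal C}}
\newcommand{\calO}{{\cal O}}
\newcommand{\rcover}{\textsc{RegularCover}}

\title{Testing Regular Graph Covers by Listing Quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph $G$ \emph{regularly covers} a graph $H$ if $H$ is the quotient of $G$ by a semiregular group
of automorphisms. Fiala, Klav\'ik, Kratochv\'il and Nedela proved that this can be decided in time
$\calO^*(2^{e(H)/2})$ when $G$ belongs to a class whose 3-connected members are suitably tractable,
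for instance when $G$ is planar. Their algorithm matches the possible quotients against $H$ by
dynamic programming.

We give a short proof of their theorem, with the same running time and under weaker assumptions. The
graph $G$ has so few quotients of the right size that one can list them all and compare each with
$H$. The new ingredient is an elementary bound on the number of conjugacy classes of fixed-point-free
involutions of a 3-connected graph which reverse a given edge.
\end{abstract}

\section{Introduction}

A \emph{covering projection} maps a large graph $G$ onto a small graph $H$ so that the two look alike
around every vertex. It is \emph{regular} when its fibers are the orbits of a group of automorphisms
of $G$ acting without fixed vertices. The graph $H$ is then called a \emph{quotient} of $G$. The
standard examples are Cayley graphs, which regularly cover graphs with one vertex.

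\subsection{Complexity Aspects}

We study the following problem for multigraphs.

\begin{center}
\begin{tabular}{rl}
{\bf Problem:}&\rcover\\
{\bf Input:}&Two connected graphs $G$ and $H$.\\
{\bf Question:}&Is $H$ isomorphic to a regular quotient of $G$?
\end{tabular}
\end{center}

For graphs of equal size this is graph isomorphism, so it is natural to restrict $G$.

\heading{The Known Algorithm.}
Fiala, Klav\'ik, Kratochv\'il and Nedela~\cite{fkkn14} gave an FPT meta-algorithm which applies to
planar graphs, among other classes. They later developed the structural part in~\cite{fkkn18} and the
algorithmic part in~\cite{fkkn16}. Building on Babai~\cite{babai} and Negami~\cite{negami}, they reduce
$G$ to a graph which is essentially 3-connected, a cycle or an edge. A quotient of this graph can be
expanded to a quotient of $G$ in exponentially many ways. To find out whether one of them is $H$, they
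also reduce $H$ and compute lists of possible origins of its parts from a catalog. They remark
in~\cite{fkkn16} that a simpler algorithm with the same running time might exist.

\heading{Relations to List Isomorphism and Matchings.}
That dynamic program leads to two further problems. The first is isomorphism restricted by lists,
which is NP-complete in general~\cite{lubiw} and was studied by Klav\'ik, Knop and Zeman~\cite{kkz}.
The second is a generalized matching problem, shown to be NP-complete by Folwarczn\'y and
Knop~\cite{fk}. Neither occurs in our proof.

\subsection{Our Results}

For a class $\calC$ of connected multigraphs, let $\calC/\Gamma$ be the class of all regular quotients
of its members. It contains $\calC$. The assumptions of~\cite{fkkn14} are as follows.
\begin{itemize}
\item[(P0)] Passing to a connected subgraph, or replacing a component attached to a 2-cut by an edge,
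does not lead out of $\calC$.
\item[(P1)] Isomorphism is decidable in polynomial time in $\calC$ and in $\calC/\Gamma$.
\item[(P2)] Given a 3-connected graph of $\calC$, one can compute its automorphism group and list the
semiregular subgroups in polynomial time.
\item[(P3)] Take two 3-connected graphs of $\calC/\Gamma$ whose edges may be colored and directed.
Let each vertex of the first have a color, and each vertex of the second a list of colors. One can
decide in polynomial time whether some isomorphism respects the edge colors, the directions and the
lists.
\end{itemize}
We write $v(X)$ and $e(X)$ for the numbers of vertices and edges of $X$. The notation $\calO^*$ hides
factors polynomial in the size of the input.

\begin{theorem}[Fiala et al.~\cite{fkkn14}] \label{thm:main}
If $\calC$ satisfies (P0) to (P3), then \rcover\ with $G\in\calC$ can be solved in time
$\calO^*(2^{e(H)/2})$.
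\end{theorem}

Our proof does not use (P1), and it uses (P3) only with one-element lists, that is, for ordinary
colored graphs. It therefore also proves the version of the theorem in~\cite{fkkn16}. We derive
Theorem~\ref{thm:main} from a statement about $G$ alone.

\begin{theorem} \label{thm:listing}
Let $\calC$ satisfy (P0), (P2), and (P3) for one-element lists. Given $G\in\calC$ and $k$, we can list
all multigraphs of which $G$ is a $k$-fold regular cover, up to isomorphism and possibly with
repetitions, in time $\calO^*(2^{e(G)/(2k)})$.
\end{theorem}

The polynomial cases found in~\cite{fkkn14} follow as well.

\begin{corollary} \label{cor:simple}
If $G$ is 3-connected or $v(G)/v(H)$ is odd, the algorithm for Theorem~\ref{thm:main} runs in
polynomial time.
\end{corollary}

\heading{Our Approach.}
A quotient of $G$ is determined by a group acting on a central skeleton, together with a way to fold
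in half each piece of $G$ that the group turns over. This description is due to Fiala et
al.~\cite{fkkn14,fkkn18}, following Negami~\cite{negami}. We prove what we need of it directly from
Tutte's decomposition. The new point is that a piece with $m$ edges can be folded in fewer than
$2^{m/4}$ ways. The folded pieces, one from each orbit, have at most $2e(H)$ edges in total. This
leaves at most $2^{e(H)/2}$ quotients for each group.

The counting argument combines two known devices. We pass to a Sylow 2-subgroup, as
Bychawski~\cite{bychawski} did to count graphs with a common canonical double cover. Then we explore
the graph one neighborhood at a time, as Krasikov, Lev and Thatte~\cite{klt} did to bound the order
of its automorphism group.

\heading{Structure.}
Section~\ref{sec:prelim} recalls standard facts on decompositions and isomorphism.
Section~\ref{sec:count} contains the counting argument, and Section~\ref{sec:exp} describes the
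quotients. Section~\ref{sec:alg} gives the algorithm.

\section{Definitions and Preliminaries} \label{sec:prelim}

Graphs are finite and connected, and may have loops and parallel edges. Every edge consists of two
half-edges, each attached to a vertex. Vertices and half-edges may be colored. Isomorphisms act on
vertices and half-edges, and they preserve colors. Membership in $\calC$ and $\calC/\Gamma$ ignores
colors. A \emph{dipole} consists of two vertices joined by two or more parallel edges.

\subsection{Automorphisms and Coverings}

A group $\Gamma\le\Aut(X)$ is \emph{semiregular} if only its identity fixes a vertex. The stabilizer
of an edge is then either trivial, or generated by an involution exchanging the two ends. In the
second case the edge is \emph{reversed}. A semiregular group which reverses no edge is \emph{free}.
The vertices and half-edges of the \emph{quotient} $X/\Gamma$ are the orbits, and $[x]$ denotes the
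orbit of $x$.

A reversed edge would project to a standalone half-edge. As in the theorem of~\cite{fkkn14}, the
inputs $G$ and $H$ are multigraphs without standalone half-edges. So $G$ is a $k$-fold regular cover
of $H$ if and only if $H\cong G/\Gamma$ for a free group $\Gamma$ of order $k$. In that case
$v(G)=k\,v(H)$ and $e(G)=k\,e(H)$.

\subsection{Networks and Skeletons}

We use the classical decomposition into triconnected components.

\begin{theorem}[Tutte~\cite{tutte}, Hopcroft and Tarjan~\cite{ht73}] \label{thm:tutte}
Let $B$ be a loopless graph with at least three edges and no articulation. There is a unique tree
with the following properties, and it can be computed in polynomial time.
\begin{itemize}
\item Each node is a graph on a subset of $V(B)$ with at least three edges. It is a cycle, a dipole,
or a simple 3-connected graph. No two cycles and no two dipoles are adjacent.
\item Each edge of $B$ lies in exactly one node. The other edges of the nodes are \emph{virtual}, and
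correspond to the edges of the tree. Gluing each two adjacent nodes along their common virtual edge,
and deleting the virtual edges, gives $B$.
\end{itemize}
\end{theorem}

A \emph{network} is a loopless graph $A$ with an ordered pair of distinct vertices $u,v$, its
\emph{poles}, such that the graph $A^+$ obtained by adding a new edge $uv$ has no articulation.
Isomorphic networks are required to have corresponding poles.

A \emph{decomposition} of a vertex-colored graph $X$ presents it as a loopless graph $S$, the
\emph{skeleton}, with each edge $f=xy$ replaced by a network $X_f$ with poles $x$ and $y$. These
networks are the \emph{pieces}. We always color the skeleton. Its vertices keep their colors, and the
half-edge of $f$ at $x$ is colored by the isomorphism class of $X_f$ with $x$ as the first pole.

Each node in Theorem~\ref{thm:tutte} is the skeleton of a decomposition of $B$. An edge of $B$ is its
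own piece, and the piece of a virtual edge is the part of $B$ behind it. In particular, $B$ contains a
subdivision of each node.

Let $A$ be a network with at least two edges. \emph{The skeleton} $S$ of $A$ is the node of $A^+$
containing the new edge, with this edge removed. It is a path from $u$ to $v$, or a dipole, or it is
\emph{rigid}, meaning that $S^+$ is simple and 3-connected. By uniqueness of the tree, every
isomorphism preserving the set of poles preserves this decomposition. No piece of a dipole skeleton
has a dipole as its own skeleton. Decomposing the pieces recursively, down to single edges, produces
fewer than $2e(A)$ networks.

We form networks in only two ways. We take pieces, or we take a block with the ends of one of its
real or virtual edges as poles. Neither creates a new 3-connected node. So the next lemma allows us
to apply (P2) and (P3) to the 3-connected nodes that we meet.

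\begin{lemma} \label{lem:member}
Let $X$ contain a subdivision $D$ of a simple 3-connected graph $S$. If $X\in\calC$, then
$S\in\calC$. If $X\in\calC/\Gamma$, then $S\in\calC/\Gamma$.
\end{lemma}

\begin{proof}
Let $X=G/\Gamma$ with $G\in\calC$, where $\Gamma$ is trivial in the first case. Take a component $D'$
of the preimage of $D$ in $G$, and its stabilizer $\Gamma'$ in $\Gamma$. Then $D'/\Gamma'=D$. Hence
$D'$ is a subdivision of a simple graph $S'$ with $S'/\Gamma'=S$, and $S'\in\calC$ by (P0).
\end{proof}

\subsection{Testing Isomorphism}

The following reduction goes back to Hopcroft and Tarjan~\cite{ht72}. It is our only use of (P3).

\begin{lemma} \label{lem:iso}
Given vertex-colored graphs $X\in\calC/\Gamma$ and $Y$, we can test $X\cong Y$ in polynomial time.
\end{lemma}

\begin{proof}
Assume first that $Y\in\calC/\Gamma$ too. To compare two blocks, take the ends of a fixed edge of the
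first as poles, and try all ordered pairs of adjacent vertices as poles of the second. Decompose both
networks recursively. Sort the resulting networks, with both orders of poles, into isomorphism classes
in order of increasing size. Single edges are compared directly. Two larger networks are isomorphic
exactly when their skeletons are, and the colors of the skeletons are already known. Paths and
dipoles are easy to compare. For rigid skeletons we apply (P3) to the graphs $S^+$, with special
colors on the poles and on the new edge. The two half-edge colors of an edge are encoded by an edge
color and, if they differ, a direction.

Now root $X$ at a vertex, try all roots of $Y$, and assign types from the leaves of the block-trees
upwards. The type of a vertex consists of its color, its number of loops, and the multiset of types of
its child blocks. The type of a block is its isomorphism class when its top vertex is marked and its
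other vertices are colored by their types. The rooted graphs are isomorphic exactly when the roots
have equal types.

For arbitrary $Y$, run this test with its time bound as a cutoff. Use it to build a bijection
$V(X)\to V(Y)$, giving a new color to one pair of vertices at a time. Accept only if the bijection
preserves colors and edge multiplicities. If $X\cong Y$, then $Y\in\calC/\Gamma$ and all answers of
the test are correct, so we accept. Otherwise we cannot accept.
\end{proof}

\section{Counting Swaps} \label{sec:count}

A \emph{swap} of a network, or of its skeleton, is an automorphism of order two which exchanges the
poles and fixes no vertex. We bound the number of swaps of a rigid skeleton up to conjugacy. Nothing
in this section depends on $\calC$.

\begin{lemma} \label{lem:twogroup}
A 2-group of permutations of $n\ge1$ points has at most $2^{n-1}$ elements. At most
$\beta(n)=2^{(5n-6)/8}$ of them are fixed-point-free involutions.
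\end{lemma}

\begin{proof}
The first claim holds because $2^n$ does not divide $n!$. We prove the second by induction. For an
intransitive group, split the points into two invariant sets and use
$\beta(n_1)\beta(n_2)=2^{-3/4}\beta(n_1+n_2)$.

For a transitive group, $n$ is a power of two. For $n=1,2,4$, even the symmetric group has only
$0,1,3$ fixed-point-free involutions, and these numbers are below $\beta(n)$. Let $n\ge8$. A point
stabilizer lies in a subgroup of index two, so the group preserves a partition into two halves. An
involution exchanging the halves is determined by its restriction to the first half. These
restrictions lie in one coset of a 2-group on $n/2$ points, so there are at most $2^{n/2-1}$ of them.
An involution preserving the halves is determined by its two restrictions. For $n=8$ the total is
thus at most $3^2+8=17<\beta(8)$. For $n\ge16$ it is at most
\[
\beta(n/2)^2+2^{n/2-1}=\bigl(2^{-3/4}+2^{-(n+2)/8}\bigr)\beta(n)
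\le\bigl(2^{-3/4}+2^{-9/4}\bigr)\beta(n)<\beta(n).\qedhere
\]
\end{proof}

\begin{proposition} \label{prop:swaps}
Let $S$ be a rigid skeleton with $m$ edges, and let $\Psi\le\Aut(S)$ preserve the set of poles. The
swaps in $\Psi$ form at most $2^{(m-3)/4}$ conjugacy classes of $\Psi$.
\end{proposition}

\begin{proof}
Every conjugacy class of involutions meets a fixed Sylow 2-subgroup $P$ of $\Psi$. So it suffices to
bound the number of swaps in $P$. Since $S$ is simple, a swap is determined by its action on vertices.

We reveal a swap $\sigma\in P$ in rounds. We keep a $\sigma$-invariant set $Y$ of vertices on which
$\sigma$ is known, starting with the two poles. While $Y\ne V(S)$, let $y$ be the first vertex of $Y$,
in a fixed order, with a neighbor outside $Y$. Let $N$ and $N'$ be the sets of neighbors of $y$ and
$\sigma(y)$ outside $Y$. We \emph{scan} $y$ and $\sigma(y)$: we reveal $\sigma$ on $N\cup N'$ and add
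this set to $Y$. As $\sigma$ exchanges $N$ and $N'$ and fixes no vertex, we can write
\[
|N\setminus N'|=|N'\setminus N|=a,\qquad |N\cap N'|=2b,\qquad a+b\ge1.
\]

\emph{The outcomes of one round.} Two swaps in $P$ which agree on $Y$ differ by an element of the
pointwise stabilizer of $Y$ in $P$. This 2-group preserves $N\setminus N'$. So if $a\ge1$,
Lemma~\ref{lem:twogroup} leaves at most $2^{a-1}\le2^{(4a-3)/4}$ possibilities for $\sigma$ on
$N\setminus N'$, and they determine $\sigma$ on $N'\setminus N$. On $N\cap N'$, the swap is a
fixed-point-free involution in the 2-group induced by the setwise stabilizer of $N\cap N'$ in $P$. So
if $b\ge1$, there are at most $\beta(2b)=2^{(5b-3)/4}$ possibilities there. In all cases, given the
earlier rounds, this round has at most $2^{(4a+5b-3)/4}$ possible outcomes.

\emph{The sum of degrees.} Suppose that $\sigma$ takes $r\ge1$ rounds, with parameters $a_i,b_i$.
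There are $\sum_i2(a_i+b_i)$ vertices other than the poles, and each has degree at least three. No
vertex is scanned twice. The poles are scanned in the first round and have degree $a_1+2b_1$. A vertex
scanned in a round $i\ge2$ also has the neighbor through which it entered $Y$. Its degree is therefore
at least $3+(a_i+2b_i-2)$. Hence
\[
2m\ge6\sum_{i=1}^r(a_i+b_i)+2(a_1+2b_1)+2\sum_{i=2}^r(a_i+2b_i-2)
=2\sum_{i=1}^r(4a_i+5b_i)-4(r-1),
\]
and so $\sum_i(4a_i+5b_i-3)\le m-r-2\le m-3$.

Now choose the outcome of each round uniformly at random among the possible ones. Every swap in $P$ is
obtained with probability at least $2^{-(m-3)/4}$. So there are at most $2^{(m-3)/4}$ of them.
\end{proof}

\section{Expansions of Quotients} \label{sec:exp}

We describe the quotients of a graph in terms of its skeleton, first for 2-cuts and then for
articulations.

\subsection{Quotients of Pieces}

Suppose that a swap $\tau$ of a network $A$ reverses no edge. The graph $A/\langle\tau\rangle$, rooted
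at the common image of the poles, is called a \emph{half-quotient} of $A$. A single edge has no
half-quotient.

Let $X$ have a decomposition with skeleton $S$, and let $\Delta\le\Aut(S)$ be semiregular. An
\emph{expansion} of $\Delta$ is built as follows. Start with the vertex orbits of $\Delta$, and take
one edge $f=xy$ from each edge orbit.
\begin{itemize}
\item If $f$ is not reversed, add a copy of $X_f$ with its poles at $[x]$ and $[y]$, which may
coincide.
\item If $f$ is reversed, add any half-quotient of $X_f$ with its root at $[x]=[y]$.
\end{itemize}
Automorphisms of $S$ match isomorphic pieces. So the representatives $f$ do not matter, and conjugate
groups have the same expansions up to isomorphism.

\begin{lemma} \label{lem:expansion}
A free group $\Gamma\le\Aut(X)$ which preserves the decomposition induces a semiregular group
$\Delta\le\Aut(S)$ of the same order, and $X/\Gamma$ is an expansion of $\Delta$. Conversely, every
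expansion of a semiregular group $\Delta\le\Aut(S)$ arises in this way.
\end{lemma}

\begin{proof}
No non-identity element of $\Gamma$ fixes a vertex of $S$, so $\Gamma$ acts on $S$ faithfully and
semiregularly. The orbit of a piece $X_f$ contributes to $X/\Gamma$ the quotient of $X_f$ by its
stabilizer, attached at the orbits of the poles. This stabilizer is trivial if $f$ is not reversed.
Otherwise it is generated by a swap of $X_f$ which reverses no edge.

Conversely, take an expansion of $\Delta$ and a representative $f$. For each $g\in\Delta$ choose an
isomorphism $\varphi_g:X_f\to X_{g(f)}$ which agrees with $g$ on the poles, with $\varphi_1$ the
identity. This is possible because $g$ preserves the colors of half-edges. Suppose that $f$ is
reversed by $s\in\Delta$ and the expansion uses $X_f/\langle\tau\rangle$. Then we make the choice for
only one $g$ in each coset $\{g,gs\}$, and put $\varphi_{gs}=\varphi_g\tau$.

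Let $h\in\Delta$ act on $X_{g(f)}$ as $\varphi_{hg}\varphi_g^{-1}$. Replacing $g$ by $gs$ does not
change this map, and it agrees with $h$ on the poles. Doing this for all representatives gives an
action of $\Delta$ on $X$. If $h\ne1$ preserves $X_{g(f)}$, then $hg=gs$. So $h$ acts there as
$\varphi_g\tau\varphi_g^{-1}$, which fixes no vertex and no edge. Hence the action is free, and by the
first paragraph its quotient is the given expansion.
\end{proof}

\subsection{The Central Block}

Consider the block-tree of $G$, ignoring loops. Its leaves are blocks, so its center is a single block
or a single articulation. A central articulation is fixed by $\Aut(G)$, and then $G$ has no
non-trivial free group. So assume that the center is a block $B$. For $x\in V(B)$, let $R_x$ be the
component of $G-E(B)$ containing $x$, rooted at $x$. We color $x$ by the isomorphism class of $R_x$.

\begin{lemma} \label{lem:block}
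The quotients of $G$ by free groups of order $k$ are exactly the graphs obtained from the quotients of
$B$ by free groups of order $k$ by attaching a copy of $R_x$ at each vertex $[x]$.
\end{lemma}

\begin{proof}
A free group on $G$ acts faithfully and freely on the colored graph $B$. It permutes the disjoint
graphs $R_x$ with trivial stabilizers, so each orbit of them contributes one copy to the quotient.
Conversely, take a free group on $B$ and one vertex $x$ from each orbit. Choose rooted isomorphisms
$\varphi_g:R_x\to R_{g(x)}$, and let $h$ act on $R_{g(x)}$ as $\varphi_{hg}\varphi_g^{-1}$. This extends
the group to a free group on $G$.
\end{proof}

\begin{lemma} \label{lem:center}
In polynomial time we can find a decomposition of $B$ which is preserved by $\Aut(B)$ and whose
skeleton is $K_2$, a cycle, or a 3-connected node of $B$.
\end{lemma}

\begin{proof}
If $B$ has two vertices, take $K_2$ with $B$ as its piece. Otherwise, the center of the tree of
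Theorem~\ref{thm:tutte} is preserved by $\Aut(B)$. If it is a cycle or a 3-connected node, take this
node. If it is a dipole or an edge of the tree, it determines an invariant pair of vertices. Take $K_2$
on this pair, with $B$ as its piece.
\end{proof}

\section{Meta-algorithm} \label{sec:alg}

Let $\calC$ be as in Theorem~\ref{thm:listing}, and let $G\in\calC$. The graphs $R_x$ and all pieces
are connected subgraphs of $G$, so they lie in $\calC$. By Lemma~\ref{lem:iso}, with roots and poles
marked, the colors of $B$ and of all skeletons can be computed in polynomial time.

\subsection{Listing Half-quotients}

\begin{proposition} \label{prop:half}
Let $A$ be a network arising in the recursive decomposition of $B$. In time $\calO^*(2^{e(A)/4})$ we
can compute a list $L(A)$ of all half-quotients of $A$, up to rooted isomorphism and possibly with
repetitions, such that
\[
|L(A)|\le2^{(e(A)-1)/4}.
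\]
Unless the skeleton of $A$ is a dipole, we even have $|L(A)|\le2^{(e(A)-3)/4}$.
\end{proposition}

\begin{proof}
For a single edge the list is empty. Otherwise let $S$ be the skeleton of $A$, let $m=e(S)$, and
compute the lists of the pieces recursively. Call an edge $f$ of $S$ \emph{halvable} if $L(A_f)$ is
non-empty.

By Lemma~\ref{lem:expansion}, the half-quotients of $A$ are exactly the expansions of the groups
$\langle\sigma\rangle$, where $\sigma$ is a swap of $S$. Only swaps whose reversed edges are all
halvable have expansions. We find a set $T$ of swaps representing all of these up to conjugation by
automorphisms preserving the set of poles. Let $L(A)$ consist of the expansions of the swaps in $T$,
formed from the lists $L(A_f)$. Then
\begin{equation} \label{eq:product}
|L(A)|\le|T|\prod_{f\text{ halvable}}|L(A_f)|.
\end{equation}

\emph{Case 1: $S$ is a path or rigid.} A path has at most one swap, and has none if $m=2$. For rigid
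$S$, every swap generates a semiregular group on $S^+\in\calC$. So we obtain all swaps in polynomial
time from (P2), keeping those involutions which exchange the poles and preserve the colors. Let $\Psi$
be the group generated by the swaps. Its conjugacy classes of swaps are the components of the graph on
the swaps which joins $\sigma$ to $\rho\sigma\rho$ for all swaps $\sigma$ and $\rho$. We put one swap
from each component into $T$.

In both situations $|T|\le2^{(m-3)/4}$, for rigid $S$ by Proposition~\ref{prop:swaps}. Now
(\ref{eq:product}) and induction give
\[
|L(A)|\le2^{(m-3)/4}\prod_{f\in E(S)}2^{(e(A_f)-1)/4}=2^{(e(A)-3)/4}.
\]

\emph{Case 2: $S$ is a dipole.} Sort its edges into classes by the pair $(c,c')$ of colors of their
half-edges at the two poles. Any permutation of a class is an automorphism of $S$. For $c\ne c'$, a
swap matches the class $(c,c')$ with the class $(c',c)$, and all such matchings are conjugate. On a
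class $(c,c)$, a swap transposes some pairs of edges and reverses the remaining ones. Up to conjugacy,
only the number of pairs matters.

So a class of $q$ halvable edges offers at most $\lfloor q/2\rfloor+1\le2^{q/2}$ choices. Any other
class offers at most one, since none of its edges may be reversed. We let $T$ consist of all
combinations of these choices, or be empty if $S$ has no swap. The pieces of a dipole satisfy the
stronger bound, so (\ref{eq:product}) gives
\[
|L(A)|\le\prod_{f\text{ halvable}}2^{1/2}\cdot2^{(e(A_f)-3)/4}
=\prod_{f\text{ halvable}}2^{(e(A_f)-1)/4}\le2^{(e(A)-1)/4}.
\]

The recursion visits fewer than $2e(A)$ networks. Each takes polynomial time, plus polynomial time for
each entry of its list.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:listing}]
For $k=1$, output $G$. For $k\ge2$, proceed as follows.
\begin{enumerate}
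\item If $G$ has no central block, output nothing. Otherwise compute the colored central block $B$
and the skeleton $S$ of Lemma~\ref{lem:center}.
\item List the semiregular subgroups $\Delta\le\Aut(S)$ of order $k$.
\item For each $\Delta$, take representatives $f_1,\dots,f_t$ of the orbits of reversed edges. Compute
the lists $L(B_{f_i})$, and form all expansions of $\Delta$ from them.
\item Attach the graphs $R_x$ to each expansion, and output the result.
\end{enumerate}
By Lemmas~\ref{lem:expansion}, \ref{lem:block} and~\ref{lem:center}, the output consists exactly of the
quotients of $G$ by free groups of order $k$.

Step~2 takes polynomial time. If $S$ is 3-connected, use (P2) and discard the groups which do not
preserve the colors. If $S$ is $K_2$ or a cycle, every subgroup of $\Aut(S)$ is generated by at most
two of its $\calO(v(S))$ elements.

In Step~3, the orbit of each $f_i$ has $k/2$ edges. Their pieces are isomorphic, and distinct pieces
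share no edge. Therefore
\[
\sum_{i=1}^te(B_{f_i})\le\frac{2e(G)}k.
\]
By Proposition~\ref{prop:half}, the lists are computed in time $\calO^*(2^{e(G)/(2k)})$. The number of
expansions formed for $\Delta$ is $\prod_i|L(B_{f_i})|\le2^{e(G)/(2k)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Answer ``no'' unless $k=v(G)/v(H)$ is an integer and $e(G)=k\,e(H)$. List the quotients by
Theorem~\ref{thm:listing}, and compare each of them with $H$ by Lemma~\ref{lem:iso}. This takes time
$\calO^*(2^{e(G)/(2k)})=\calO^*(2^{e(H)/2})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:simple}]
A group of odd order reverses no edge, so it has just one expansion. If $G$ is 3-connected, each piece
is an edge or a dipole, and its list has at most one entry.
\end{proof}

\section{Concluding Remarks}

\heading{The Assumptions.}
At the price of two further citations, (P3) can be dropped too. The graph $K_{2t}$ has
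superpolynomially many fixed-point-free involutions, so by (P2) some $K_{2t}$ is not in $\calC$. By
Lemma~\ref{lem:member}, no graph of $\calC$ contains a subdivision of it. By Mader's
theorem~\cite{mader}, there is $d\ge3$ such that every simple graph of minimum degree $d$ contains such
a subdivision. Hence no graph of $\calC/\Gamma$ contains a subdivision of $K_{d+1}$, since the graph
$S'\in\calC$ in the proof of Lemma~\ref{lem:member} would be simple and $d$-regular.

Grohe and Marx~\cite{gm} test isomorphism in polynomial time for graphs with a fixed excluded
subdivision. Colors and directions can be encoded by subdividing edges and attaching leaves. This
gives (P3) for one-element lists, so Theorems~\ref{thm:main} and~\ref{thm:listing} hold under (P0) and
(P2) alone.

\heading{Possible Extensions.}
The concluding section of~\cite{fkkn14} suggests extensions beyond Theorem~\ref{thm:main}, such as
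inputs with standalone half-edges or with lists of allowed images. We have not treated these.

\heading{Open Problems.}
Even a planar graph can have exponentially many quotients~\cite{fkkn14}. Listing them therefore cannot
settle the following question of Fiala et al.

\begin{problem}
Can \rcover\ be solved in polynomial time when $G$ is planar?
\end{problem}

\end{document}
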